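# Nonlinear Thouless pumping: Euclid's algorithm and the staircase of soliton velocities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pumping of bright matter-wave solitons by two mutually sliding optical lattices is analyzed rigorously in the limit of shallow lattices, for an arbitrary ratio of the periods. The soliton velocity forms a staircase as a function of the norm. Its steps are labelled by the remainders of Euclid's algorithm for the two lattice wavenumbers. A simple inequality decides which remainders give steps, and the edges of the steps are explicit. For commensurate lattices the displacement per cycle equals the mean Chern number of the lowest $r$ bands, $r$ being the remainder, even when all bands above the first are nearly empty. Every rational displacement occurs for a suitable period ratio. In incommensurate lattices the number of steps grows without bound as the depth decreases, and solitons can outrun the sliding lattice by an arbitrarily large factor.

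---

A slow cyclic change of a periodic potential moves the particles of a filled band by a distance fixed by a Chern number [1], as has been observed with cold atoms [2]. Solitons fill no band uniformly, yet their transport is also quantized [3,4]. At moderate nonlinearity this is explained by their following the Wannier centers of one band [5].

Stronger nonlinearity gives a richer picture. For a condensate in two sliding lattices, Fu *et al.* [4] numerically found integer, reversed, fractional and arrested transport. They attributed these regimes to Rabi oscillations and to the Chern numbers of the populated bands. Jürgensen *et al.* [6] observed fractional pumping and computed several plateaus equal to averages of Chern numbers, noting that this rule is not general. Hu *et al.* [7] showed that band populations do not fully determine the motion. Their first-order effective-particle equation describes solitons that either rest or move with the sliding lattice. Pumping that departs from the linear Chern numbers is also known [8], and invariants have been built from nonlinear or many-body bands [9]. In quasiperiodic lattices, rational approximants govern linear pumping [10], while for solitons a non-quantized drift has been reported [11]. To our knowledge, no earlier work derives from the lattice parameters the full sequence of fractions and the norms at which they occur.

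In this Letter we solve this problem for the model of Ref. [4] with shallow lattices. There are two main results. First, we find the pinning energy of the soliton, including the exponentially small harmonics generated at arbitrary order in the depth. This yields the plateaus, their edges and a selection rule. Second, we prove that each commensurate plateau is an average of Chern numbers, over a set of bands fixed by arithmetic rather than by populations. The technical proofs are given in full in the Supplemental Material (Secs. S1–S5).

We consider the dimensionless Gross–Pitaevskii equation (GPE)

$$
i\Psi_t=-\tfrac12\Psi_{xx}+V\Psi-|\Psi|^2\Psi,\qquad V=-p_1\cos^2\frac{\pi x}{d_1}-p_2\cos^2\Big(\frac{\pi x}{d_2}-\nu t\Big). \tag{1}
$$

Up to a constant, $V=-W/2$, where

$$
W=p_1\cos\kappa_1x+p_2\cos(\kappa_2x-\phi),\qquad \kappa_{1,2}=2\pi/d_{1,2},\qquad \phi=2\nu t .
$$

One cycle advances $\phi$ by $2\pi$, and the lattice slides with velocity $v_{\rm L}=2\nu/\kappa_2$. As in Ref. [4], $d_2>d_1$. If $d_1/d_2=n_1/n_2$ in lowest terms, the period of $W$ is $L=n_1d_2$. The norm and (twice) the energy are

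$$
N=\int|\Psi|^2dx,\qquad E=\int\big(|\Psi_x|^2-W|\Psi|^2-|\Psi|^4\big)dx .
$$

The free soliton is $Q=\eta\,\mathrm{sech}\,\eta x$ with $\eta=N/2$. We call a stationary state *stable* if it is a nondegenerate local minimum of $E$ at fixed $N$, up to its phase.

We set $p_{1,2}=\epsilon\bar p_{1,2}$ with fixed $\bar p_{1,2}>0$, and $\Lambda=\ln(1/\epsilon)$. Given an arbitrarily large $S$, we consider the norms

$$
1/(S\Lambda)\le N\le S. \tag{2}
$$

All statements hold for sufficiently small $\epsilon$, and $o(\cdot)$ refers to $\epsilon\to0$, uniformly in this range. The adiabatic limit $\nu\to0$ is taken at fixed $\epsilon$ and $N$.

***Pinning energy in shallow lattices.*** — For $m\in\mathbb Z^2$ let $\Omega_m=m_1\kappa_1+m_2\kappa_2$ and $|m|=|m_1|+|m_2|$. The harmonic $\Omega_m$ first appears at order $\epsilon^{|m|}$, and a broad soliton feels it with a factor $e^{-\pi|\Omega_m|/N}$. A high-order harmonic can therefore dominate if its wavenumber is small. The candidates come from Euclid's algorithm:

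$$
m^{(0)}=(1,0),\quad m^{(1)}=(0,1),\quad m^{(j+1)}=m^{(j-1)}-\lfloor\omega_{j-1}/\omega_j\rfloor\, m^{(j)},\quad \omega_j=\Omega_{m^{(j)}} . \tag{3}
$$

We keep the positive remainders $\omega_0>\omega_1>\dots$, and write

$$
\ell_j=|m^{(j)}|,\qquad c_j=m^{(j)}_2,\qquad \vartheta_j=\omega_jX-c_j\phi .
$$

A similar competition of harmonics is known for separatrix splitting under quasiperiodic forcing [12]. Here the potential contains only two harmonics, so one must also show that the many nonlinear processes generating $\omega_j$ do not cancel.

**Theorem 1.** *There is a smooth family of real functions $\psi_{X,\phi}$ of norm $N$, close to $Q(x-X)$, whose energy $\mathcal E(X,\phi)$ has the following properties. Its critical points in $X$ are stationary solitons, and those with $\partial_X^2\mathcal E>0$ are stable. For $q=1,2$,*

$$
\partial_X^q\mathcal E=-\partial_X^q\sum_j w_j\cos\vartheta_j+o(\max_j w_j),\qquad
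w_j=\frac{2\pi K_j}{\sinh(\pi\omega_j/N)}\Big(\frac{p_1}{2}\Big)^{|m_1^{(j)}|}\Big(\frac{p_2}{2}\Big)^{|m_2^{(j)}|}. \tag{4}
$$

*The sum runs over $\ell_j\le M=\lceil1+\pi\kappa_2S\rceil$. The constants $K_j$ depend only on $\kappa_{1,2}$ and are strictly positive.*

The constants are defined as follows. Call $n$ a subvector of $m^{(j)}$ if each of its components lies between zero and the corresponding component of $m^{(j)}$. Let $n^-$ run over the vectors obtained by moving one nonzero component of $n$ by one unit towards zero. For proper subvectors define functions on $k\ge0$ by

$$
Y_0=1,\qquad (k-\Omega_n)^2\,Y_n=2(Y*Y*Y)_n+\sum_{n^-}Y_{n^-}\quad(n\neq0). \tag{5}
$$

Here $*$ is convolution on $[0,k]$, and the subscript $n$ denotes the sum over ordered decompositions of $n$ into subvectors. Then

$$
K_j=\frac1{\ell_j}\sum_{n^-}(Y*Y)_{n^-}(\omega_j),\qquad n=m^{(j)} . \tag{6}
$$

Every nonzero proper subvector has $|\Omega_n|>\omega_j$ (Sec. S1). Thus Eqs. (5) are nonsingular Volterra equations on $[0,\omega_j]$, with nonnegative kernels and positive sources. Their Neumann series give $Y_n>0$, and so $K_j>0$. Cancellation is impossible at any order.

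The values $K_0=\kappa_1$ and $K_1=\kappa_2$ reproduce the first-order force of Refs. [4,7]. For $m^{(2)}=(1,-1)$, Eq. (5) reduces to an Euler differential equation and gives

$$
K_2=\frac{2(\kappa_1^5-\kappa_2^5)}{5\kappa_1^3\kappa_2^3}.
$$

***Plateaus and transport breakdown.*** — A dominant harmonic carries the soliton with it.

**Theorem 2.** *Fix $\delta>0$ and suppose that*

$$
\sum_{i\ne j}w_i\,\omega_i\max(\omega_i,\omega_j)\le(1-\delta)\,w_j\omega_j^2 . \tag{7}
$$

*For every $\phi$, each interval $|\vartheta_j-2\pi l|<\pi/2$, $l\in\mathbb Z$, contains exactly one minimum $X(\phi)$ of $\mathcal E$, and there are no other minima. These stable solitons depend smoothly on $\phi$ and have the mean velocity*

$$
v_j=\frac{c_j\kappa_2}{\omega_j}\,v_{\rm L}. \tag{8}
$$

*The solution of Eq. (1) starting from such a soliton follows it for any fixed number of cycles. The error is $O(\nu)$ in $H^1$, up to a phase, and $O(\nu|\ln\nu|)$ in the center of mass.*

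To prove this, set $Z=\partial_X^2\mathcal E+i\omega_j\partial_X\mathcal E$. The $j$th term of Eq. (4) contributes $w_j\omega_j^2e^{i\vartheta_j}$ to $Z$. Any other term contributes at most $w_i\omega_i\max(\omega_i,\omega_j)$ in modulus. Hence Eq. (7) gives $\mathrm{Re}(Ze^{-i\vartheta_j})>0$ everywhere.

At $\vartheta_j=2\pi l\pm\pi/2$ this inequality says $\pm\partial_X\mathcal E>0$, so each interval contains a critical point. At a critical point it says $\cos\vartheta_j\,\partial_X^2\mathcal E>0$. Thus all critical points inside the intervals are nondegenerate minima, there can be only one in each interval, and those outside are maxima. The implicit function theorem gives smoothness, and the boundedness of $\vartheta_j$ gives Eq. (8). The dynamical statement is proved in Sec. S5.

Condition (7) is sharp when only two terms, $i<j$, compete, the others being $o(w_j)$. Put $R=w_j\omega_j/(w_i\omega_i)$, and keep it away from the endpoints below. Then

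$$
\begin{array}{ll}
R<1: & \text{velocity } v_i,\\
1<R<\omega_i/\omega_j: & \text{every branch of minima terminates},\\
R>\omega_i/\omega_j: & \text{velocity } v_j .
\end{array} \tag{9}
$$

The first and last lines follow from Theorem 2. In the middle range a critical point has $|\sin\vartheta_j|\le R^{-1}+o(1)<1$, so $\vartheta_j$ stays bounded along a continuous branch. However,

$$
\vartheta_i=\frac{\omega_i}{\omega_j}\vartheta_j+\frac{c_j\omega_i-c_i\omega_j}{\omega_j}\,\phi ,
$$

and the coefficient of $\phi$ is nonzero because $m^{(i)}$ and $m^{(j)}$ are not parallel. Within a bounded number of cycles the branch would reach $\cos\vartheta_i=-1$. There $\partial_X^2\mathcal E\le w_j\omega_j^2-w_i\omega_i^2+o(w_j)<0$, which excludes a minimum.

The plateau $j=0$ is the arrested transport of Ref. [4]. By Eq. (9), its edge is at

$$
p_1\kappa_1^2\sinh(\pi\kappa_2/N)=p_2\kappa_2^2\sinh(\pi\kappa_1/N),
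$$

and it exists only if $p_1\kappa_1>p_2\kappa_2$. The edges of the higher plateaus lie at $N\sim1/\Lambda$. With $s=\pi/(N\Lambda)$ fixed, Eq. (4) gives

$$
\ln w_j=-\Lambda(\ell_j+s\omega_j)+O(1).
$$

Condition (7) therefore holds whenever the line $\ell_j+s\omega_j$ is strictly the lowest one.

**Selection rule.** *A remainder with $j\ge1$ dominates on an interval of $s>0$ if and only if*

$$
2\ell_j\omega_j<\kappa_1+\kappa_2 . \tag{10}
$$

Indeed, let $D=\kappa_1+\kappa_2$. The determinant of two vectors $(m_1-m_2,\Omega_m)$ is $D$ times the determinant of the corresponding vectors $m$. It follows that

$$
\ell_i\omega_j+\ell_j\omega_i\ge D\qquad(i\neq j),
$$

with equality for $i=j\pm1$. At $s_j=\ell_j/\omega_j$, line $j$ has height $2\ell_j$, and every other line has height at least $D/\omega_j$. This proves sufficiency.

If Eq. (10) fails, both neighboring lines have height $D/\omega_j\le2\ell_j$ at $s_j$. Line $j-1$ is then lower than line $j$ for $s<s_j$, and line $j+1$ is lower for $s>s_j$. The last positive remainder has no next line, but it always satisfies Eq. (10), since $D=\ell_{j+1}\omega_j$ and $\ell_{j+1}>2\ell_j$. This proves necessity. Inequality (10) is the Legendre-type condition behind Minkowski's diagonal continued fraction [13].

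Successive admissible remainders, $1\le i<j$, exchange dominance at

$$
N\simeq\frac{\pi(\omega_i-\omega_j)}{(\ell_j-\ell_i)\ln(1/\epsilon)} . \tag{11}
$$

Unless a third line passes through the crossing, Eq. (9) resolves this transition. The window without adiabatic transport has the limiting width $\ln(\omega_i/\omega_j)/[\pi(\omega_i-\omega_j)]$ in the variable $1/N$, independent of the depths.

For $j\ge1$ we have $\ell_j\omega_j+\ell_{j+1}\omega_{j+1}<\ell_j\omega_{j+1}+\ell_{j+1}\omega_j=D$, so at least one of any two successive remainders is admissible. For an irrational period ratio, any prescribed number of plateaus is therefore present once the lattices are shallow enough, and $|v_j|\to\infty$. For the golden ratio $d_2/d_1=\tau$, all remainders with $j\ge1$ are admissible. In terms of the Fibonacci numbers $F_j$,

$$
v_j/v_{\rm L}=(-\tau)^{j-1}F_j=1,\ -\tau,\ 2\tau^2,\ -3\tau^3,\dots
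$$

The soliton reverses direction at each of these steps, although the drive is unchanged.

***Chern numbers and topology of the plateaus.*** — For commensurate lattices, $\omega_j=2\pi r/L$, where $r$ is a remainder of Euclid's algorithm for $(n_2,n_1)$. Let $C_\alpha$ be the Chern number of band $\alpha$, signed so that its Wannier centers move by $C_\alpha L$ per cycle.

**Theorem 3.** *The $r$th gap of the linear spectrum stays open throughout the cycle. On plateau $j$, the stationary soliton returns to its initial shape after $r$ cycles, displaced by $c_jL$. Its mean displacement per cycle, in units of $L$, is*

$$
f=\frac{c_j}{r}=\frac{C_1+\dots+C_r}{r}. \tag{12}
$$

If lower gaps close, the numerator means the Chern number of the lowest $r$ bands taken together.

The map $(X,\phi)\to(X+c_jL,\phi+2\pi r)$ preserves both the potential seen by the soliton and $\vartheta_j$. The uniqueness in Theorem 2 then gives the first equality.

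For the second equality, consider $-\partial_x^2-W_\chi$ with

$$
W_\chi=\chi W+(1-\chi)\,\epsilon^{\ell_j}\cos(\omega_jx-c_j\phi),\qquad 0\le\chi\le1 .
$$

The edges of its $r$th gap are the two eigenvalues near $\omega_j^2/4$ with Bloch momentum $\omega_j/2$. Eliminating all plane waves except $e^{\pm i\omega_jx/2}$ gives an energy-dependent $2\times2$ matrix. The gap can close only if its off-diagonal element vanishes.

This element is a convergent sum over scattering paths from $-\omega_j/2$ to $\omega_j/2$. By Sec. S1, the shortest paths generated by $W$ have $\ell_j$ steps and pass through subvectors $n$ of $m^{(j)}$. Their energy denominators are $\Omega_n(\Omega_n-\omega_j)+O(\epsilon)$, which are positive. The element is therefore

$$
-\epsilon^{\ell_j}e^{-ic_j\phi}\big[B\chi^{\ell_j}+\tfrac12(1-\chi)+O(\epsilon)\big],\qquad B>0,
$$

and it never vanishes. The total Chern number below the gap is thus independent of $\chi$. At $\chi=0$ the potential slides rigidly by $c_jL/r$ per cycle and carries $r$ states per cell, so it pumps the charge $c_j$ [1]. This completes the proof.

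Equation (12) does not require the $r$ bands to be populated. The expectation value of $-\partial_x^2-W$ per unit norm in the soliton is $O(N^2)$. The spectrum lies above $-O(\epsilon)$, and all bands except the first lie above $(\pi/L)^2-O(\epsilon)$. The population of the first band is therefore $\rho_1=1-O(N^2)$, which tends to one at $N\sim1/\Lambda$.

For $d_1/d_2=3/4$ the remainders $4,3,1$ give $f=0,\ 1/3,\ -1$. These are the three regimes found numerically in Ref. [4]. At the lower end of the plateau $f=1/3$, however, the population-weighted estimate $\sum_\alpha\rho_\alpha C_\alpha$ of Ref. [4] tends to $C_1=-1$. It has the wrong sign there, whereas Eq. (12) is exact.

We do not prove that the depths of Ref. [4] are in the shallow regime, but a comparison is instructive. For $d_1=1/2$, $d_2=2/3$ and $p_{1,2}=25$, applying Eq. (9) to neighboring pairs gives $f=0$ for $N\gtrsim18$, $f=1/3$ for $5.4\lesssim N\lesssim11.5$, and $f=-1$ for $N\lesssim4.1$. Reference [7] reports these three values at $N=20$, $7$ and $0.3$.

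For $d_1/d_2=5/13$ the remainders are $13,5,3,2,1$. The remainder $3$ fails Eq. (10), leaving the moving plateaus $1/5$, $3/2$ and $-5$. The same denominators, with $3$ missing, were found in a 13-site discrete pump [6]. That model is not covered by our proof, and its integer plateau is different.

Finally, every nonzero fraction $c/r$ occurs. For $c=1$ take $(n_1,n_2)=(r,r+1)$ and $j=1$. Otherwise take $n_1=3r+1$ and $n_2=|c|n_1-r\,\mathrm{sgn}\,c$. Then $(-\mathrm{sgn}\,c,\,c)$ equals $m^{(2)}$ for $c<0$ and $m^{(3)}$ for $c\ge2$. Its remainder is $r$, and it satisfies Eq. (10).

To conclude, adiabatic transport of a bright soliton in two shallow lattices is governed by the continued fraction of their period ratio. Euclid's algorithm lists the possible velocities, inequality (10) selects the plateaus, and Eqs. (4) and (9) locate their edges. Averages of Chern numbers appear because the harmonic that pins the soliton also opens the $r$th gap. No Rabi oscillations are needed. The proof does not cover deep lattices, norms outside the range (2), or the motion after a branch terminates. The higher plateaus are weakly pinned and require correspondingly slow driving.

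## Supplemental Material

In Secs. S2–S4, $A$ denotes constants that are independent of $\epsilon$ and $N$ and may change from line to line.

### S1. Best approximations

We use the following form of the classical best-approximation property.

*If $\Omega_m\neq0$ and $m$ is not one of the vectors $\pm m^{(i)}$, then some $i$ has $\omega_i\le|\Omega_m|$ and $\ell_i<|m|$.*

For $|\Omega_m|\ge\omega_0$ take $i=0$. Otherwise choose $i$ with $\omega_i\le|\Omega_m|<\omega_{i-1}$. In the commensurate case this is possible because the last positive remainder is the smallest positive value of $\Omega_m$.

Consecutive vectors in Eq. (3) form a basis of $\mathbb Z^2$, so $m=a\,m^{(i-1)}+b\,m^{(i)}$ with integers $a,b$. The inequality $|\Omega_m|<\omega_{i-1}$ forces $b\ne0$ and $ab\le0$. The two basis vectors lie in opposite closed quadrants. Hence $|m|=|a|\ell_{i-1}+|b|\ell_i>\ell_i$, as claimed.

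The lengths $\ell_i$ are nondecreasing. Thus $0<|\Omega_m|\le\omega_j$ implies $|m|\ge\ell_j$, and $m^{(j)}$ is the unique shortest vector with wavenumber $\omega_j$.

A nonzero proper subvector $n$ of $m^{(j)}$ cannot have $\Omega_n=0$, since $m^{(j)}-n$ would be a shorter vector with wavenumber $\omega_j$. Therefore

$$
|\Omega_n|>\omega_j . \tag{S1}
$$

### S2. Construction of the family and bounds on all harmonics

We use a Lyapunov–Schmidt reduction [14] in a complex strip. Exponentially small pinning in periodic potentials was studied in Refs. [15,16].

For $\gamma\in\{\pm1,\pm2\}$ put $\kappa_{-\gamma}=-\kappa_\gamma$. Then $W(X+x)=W_z(x)=\sum_\gamma z_\gamma e^{i\kappa_\gamma x}$, where

$$
z_{\pm1}=\tfrac12p_1e^{\pm i\kappa_1X},\qquad z_{\pm2}=\tfrac12p_2e^{\pm i(\kappa_2X-\phi)} .
$$

We treat the $z_\gamma$ as independent complex variables and solve

$$
-u''+(\eta^2+\lambda)u-2u^3-W_zu=GQ',\qquad \int u^2=N,\qquad\int uQ'=0 \tag{S2}
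$$

for a decaying function $u$ and numbers $\lambda,G$. With $u=Q+v$ and $\mathcal L=-\partial_x^2+\eta^2-6Q^2$, this becomes

$$
\mathcal Lv+\lambda Q-GQ'=g,\qquad\int Qv=h,\qquad\int Q'v=0, \tag{S3}
$$

where $g=W_z(Q+v)-\lambda v+6Qv^2+2v^3$ and $h=-\frac12\int v^2$.

*The linear problem.* Let $\sigma_0=(\pi/2-1/\Lambda)/\eta$. For $|\sigma|\le\sigma_0$ define

$$
\|f\|_\sigma=\sup_{x\in\mathbb R}e^{\eta|x|/2}|f(x+i\sigma)| .
$$

In the variable $y=\eta x$, two solutions of $\mathcal Lf=0$ are

$$
f_1=\mathrm{sech}\,y\tanh y,\qquad f_2=\cosh y+3yf_1-3\,\mathrm{sech}\,y .
$$

Their Wronskian in $y$ is $2$. In the strip they obey $|f_1|\le A\Lambda^2e^{-|\mathrm{Re}\,y|}$ and $|f_2|\le A\Lambda^2e^{|\mathrm{Re}\,y|}$.

Given $g$ and $h$, we solve Eq. (S3) on any line $\mathrm{Im}\,x=\sigma$. Set $G=-\int gQ'/\int Q'^2$ and $\tilde g=g+GQ'$, and define

$$
v_p=\frac1{2\eta^2}\Big[f_1\int_{i\eta\sigma}^yf_2\tilde g\,dy+f_2\int_y^{\infty+i\eta\sigma}f_1\tilde g\,dy\Big].
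$$

Then $\mathcal Lv_p=\tilde g$. Since $\int f_1\tilde g=0$, the function $v_p$ decays at both ends. We also have $\mathcal L\partial_\eta Q=-2\eta Q$ and $\int Q\partial_\eta Q=1$. The unique decaying solution is therefore

$$
v=v_p+\frac{\lambda}{2\eta}\partial_\eta Q-\frac{\int Q'v_p}{\int Q'^2}Q',\qquad\lambda=2\eta\Big(h-\int Qv_p\Big).
$$

These formulas give

$$
\|v\|_\sigma+|\lambda|+|G|\le\Lambda^A(\|g\|_\sigma+|h|). \tag{S4}
$$

If $g$ is analytic in the strip with bounded $\|g\|_\sigma$, the solution on the real line continues analytically. By Cauchy's theorem and uniqueness, it gives the solution on every line, with the same $\lambda$ and $G$.

*The nonlinear problem.* Expand all unknowns in monomials $z^n$, $n\in\mathbb N_0^4$. Write $|n|=\sum n_\gamma$ and $\Omega_n=\sum n_\gamma\kappa_\gamma$, and let $e_\gamma$ be the unit multi-indices. For analytic functions $f$ and numbers $c$, define

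$$
|f|_n=\sup_{|\sigma|\le\sigma_0}e^{\Omega_n\sigma}\|f\|_\sigma,\qquad |c|_n=e^{\sigma_0|\Omega_n|}|c| .
$$

These norms have four properties:

1. $|fg|_{n+n'}\le|f|_n|g|_{n'}$, also when a factor is a number.
2. $|e^{i\kappa_\gamma x}f|_{n+e_\gamma}=|f|_n$.
3. $|\int f|_n\le(4/\eta)|f|_n$, by moving the contour to $\sigma=\sigma_0\,\mathrm{sgn}\,\Omega_n$.
4. The solution operator of Eq. (S3) has norm at most $\Lambda^A$ in $|\cdot|_n$, uniformly in $n$, by Eq. (S4).

Equip power series with the submultiplicative norm $\sum_n\rho^{|n|}|f_n|_n$. Multiplication by $W_z$ then has norm at most $4\rho$, and the remaining terms in $g$ and $h$ are at least quadratic in $(v,\lambda)$. Equation (S3) is thus a contraction on a ball of radius $\Lambda^{-A_1}$ when $\rho=\Lambda^{-A_2}$, provided $A_1$ and then $A_2$ are chosen large enough. Consequently

$$
|u_n|_n+|\lambda_n|_n+|G_n|_n\le\Lambda^{A|n|}\qquad(n\ne0). \tag{S5}
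$$

The coefficients are fixed recursively and do not depend on $\Lambda$. For physical $z$ the series converge, the solution is real by uniqueness, and $v,\lambda=O(\epsilon\Lambda^A)$. We set $\psi_{X,\phi}(x)=u(x-X)$.

Let $\mathcal E=\int(u'^2-W_zu^2-u^4)=\sum_n\mathcal E_nz^n$. The constraints in Eq. (S2) do not depend on $z$, so $\partial\mathcal E/\partial z_\gamma=-\int e^{i\kappa_\gamma x}u^2$. Hence

$$
n_\gamma\mathcal E_n=-\int e^{i\kappa_\gamma x}(u^2)_{n-e_\gamma}\,dx . \tag{S6}
$$

Since $\sigma_0\ge\pi/N-2S$, Eq. (S5) gives

$$
|\mathcal E_n|\le\Lambda^{A|n|}e^{-\pi|\Omega_n|/N}\qquad(n\neq0). \tag{S7}
$$

At first order, Eq. (S6) gives exactly $\mathcal E_{e_\gamma}=-\pi\kappa_\gamma/\sinh(\pi\kappa_\gamma/N)$.

### S3. Asymptotics of the dominant harmonics

Fix $j\ge2$ and write $\omega=\omega_j$. Let $z^{n^*}$ be the shortest monomial with harmonic $m^{(j)}$. The indices $n\le n^*$ correspond to its subvectors. We prove that

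$$
\mathcal E_{n^*}=-2\pi K_je^{-\pi\omega/N}[1+o(1)]\qquad(N\to0). \tag{S8}
$$

Factoring out the exponential in the wavenumber domain is an idea of Ref. [16].

By Eq. (S1), there is $\Delta>0$ such that $|\Omega_n|\ge\omega+4\Delta$ for all $0<n<n^*$. Define

$$
U_n(k)=\frac{e^{\pi k/N}}{2\pi}\int u_n(x)e^{i(k-\Omega_n)x}dx,\qquad U_0(k)=\frac1{1+e^{-2\pi k/N}} .
$$

Apply Eq. (S5) with $\Lambda=1/N$, so that $\sigma_0=\pi/N-2$. Shifting the contour gives, for small $N$,

$$
|U_n(k)|\le N^{-A}e^{2k}\quad(k\ge0),\qquad |U_n(k)|\le N^{-A}e^{-6|k|/N}\quad(k\le0). \tag{S9}
$$

With convolutions over the whole line, Eq. (S2) becomes

$$
[(k-\Omega_n)^2+\eta^2]U_n=2(U*U*U)_n+\sum_\gamma U_{n-e_\gamma}+R_n, \tag{S10}
$$

where terms with a negative index are omitted and

$$
R_n=-\sum_{0<n'\le n}\lambda_{n'}e^{\pi\Omega_{n'}/N}U_{n-n'}(k-\Omega_{n'})-i(k-\Omega_n)G_ne^{\pi\Omega_n/N}U_0(k-\Omega_n).
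$$

On $I=[-\Delta,\omega+2\Delta]$ we have $R_n=O(e^{-2\Delta/N})$ for $0<n<n^*$. To see this, consider the sign of the shift $\Omega_{n'}$. For a positive shift, the prefactor is at most $N^{-A}$ and the argument of $U$ is at most $-2\Delta$, so Eq. (S9) applies. For a negative shift, the prefactor is at most $N^{-A}e^{-8\pi\Delta/N}$, while $U$ is at most $N^{-A}$.

Let $Y_n$ solve Eq. (5) on $[0,\omega+2\Delta]$ and vanish elsewhere. With $k_\pm=\max(\pm k,0)$, introduce

$$
\varpi(k)=\exp\Big[-\frac{4k}\Delta+\frac{k_--(k-\omega-\Delta)_+}N\Big],\qquad\|f\|=\|\varpi f\|_{L^1}+\|\varpi f\|_{L^2}.
$$

The function $k_--(k-\omega-\Delta)_+$ is subadditive. If one summand is negative, this follows from its Lipschitz constant being one. If both are nonnegative, it follows from the superadditivity of $(k-\omega-\Delta)_+$. Hence $\varpi(k+k')\le\varpi(k)\varpi(k')$, and

$$
\|f*g\|\le\|\varpi f\|_{L^1}\|g\|,\qquad \sup_k\varpi|f*g|\le\|f\|\,\|g\| . \tag{S11}
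$$

Directly, $\|U_0-Y_0\|\to0$ and $\|\varpi U_0\|_{L^1}\le\Delta/4+o(1)$. By Eq. (S9), the part of $U_n$ outside $I$ has norm $o(1)$. So does the part of $R_n$ inside $I$, where $\varpi\le Ae^{\Delta/N}$. The norms $\|Y_n\|$ remain bounded.

Assume that $\|U_{n'}-Y_{n'}\|\to0$ for all $n'<n$. On $I$ we have $(k-\Omega_n)^2\ge\Delta^2$. The only term on the right of Eq. (S10) that contains $U_n$ is $6U_0*U_0*U_n$. Subtracting Eq. (5) therefore gives

$$
\|U_n-Y_n\|\le\frac6{\Delta^2}\Big(\frac\Delta4+o(1)\Big)^2\|U_n-Y_n\|+o(1).
$$

The coefficient tends to $3/8$, so $\|U_n-Y_n\|\to0$. By induction this holds for all $n<n^*$.

Finally, Eq. (S6) reads

$$
n^*_\gamma\mathcal E_{n^*}=-2\pi e^{-\pi\omega/N}(U*U)_{n^*-e_\gamma}(\omega).
$$

The second bound in Eq. (S11) allows us to replace $U$ by $Y$ at $k=\omega$. Summing over $\gamma$ gives Eq. (S8), with $K_j$ as in Eq. (6).

### S4. Proof of Theorem 1

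*The energy.* Monomials with $\Omega_n=0$ do not depend on $X$. The others fall into three groups.

1. By Eq. (S7), those with $|n|>M$ contribute $O((\epsilon\Lambda^A)^{M+1})$ to the first two $X$ derivatives. This is $o(w_1)$, because $w_1\ge A^{-1}\epsilon^{1+\pi\kappa_2S}$.

2. Suppose $|n|\le M$, and $z^n$ is not the shortest monomial of some $\pm m^{(j)}$. By Sec. S1, some $i$ has $\ell_i<|n|$ and $\omega_i\le|\Omega_n|$. By Eq. (S7), the contribution is $O(\epsilon\Lambda^Aw_i)$.

3. The remaining conjugate pairs give the terms $-w_j\cos\vartheta_j$. This is exact for $j=0,1$. For $j\ge2$, Eq. (S8) gives any prescribed relative accuracy when $N$ is below a suitable $N_0$. For $N\ge N_0$, both the true term and $w_j$ are $O(\epsilon^2\Lambda^A)=o(w_1)$.

This proves Eq. (4).

*Stationarity and stability.* Write $\psi=\psi_{X,\phi}$, $\xi=\partial_X\psi$, $Q'_X=Q'(x-X)$ and $\beta=\eta^2+\lambda$. The constraints give

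$$
\langle\xi,\psi\rangle=0,\qquad\langle\xi,Q'_X\rangle=-J,\qquad J=\int Q'u'>0 .
$$

Hence $\partial_X\mathcal E=-2JG$. At a critical point $G=0$, so $\psi$ is a stationary soliton.

The second variation of $E+\beta N$ at $\psi$ consists of

$$
L_+=-\partial_x^2+\beta-W-6\psi^2,\qquad L_-=-\partial_x^2+\beta-W-2\psi^2 .
$$

For the free soliton, these operators are bounded below by $A^{-1}(-\partial_x^2+\eta^2)$ on $\{Q,Q'\}^\perp$ and on $Q^\perp$, respectively [17]. The perturbations are $O(\epsilon\Lambda^A)$. Thus $L_+$ is coercive on $\{\psi,Q'_X\}^\perp$, and $L_-$ is coercive on $\psi^\perp$.

Differentiating Eq. (S2) in the laboratory frame, at $G=0$, gives

$$
L_+\xi=-(\partial_X\lambda)\psi+(\partial_XG)Q'_X .
$$

So $\xi$ is $L_+$-orthogonal to $\{\psi,Q'_X\}^\perp$, and $\langle\xi,L_+\xi\rangle=\frac12\partial_X^2\mathcal E$. Together, $\xi$ and this subspace span $\psi^\perp$. Therefore $L_+$ is coercive on $\psi^\perp$ whenever $\partial_X^2\mathcal E>0$.

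### S5. Adiabatic following

Adiabatic theorems for the GPE in other settings are given in Ref. [18]. Here a direct energy estimate suffices. Constants in this section may depend on $\epsilon$, $N$ and the number of cycles, but not on $\nu$.

Let $\psi$ be the stable branch of Theorem 2, and let the subscript $\phi$ denote differentiation along it. Write the global $H^1$ solution of Eq. (1) as

$$
\Psi=e^{i\theta}(\psi+a+ib),
$$

with $a,b$ real and $\langle b,\psi\rangle=0$. Set $d=\|a+ib\|_{H^1}$. Conservation of the norm gives $\langle a,\psi\rangle=O(d^2)$. By Sec. S4, the excess energy $\mathcal D=E[\Psi]-E[\psi]$ is comparable to $d^2$ while $d$ is small. It satisfies

$$
\dot{\mathcal D}=-2\nu\int W_\phi(|\Psi|^2-\psi^2)=-4\nu\langle W_\phi\psi,a\rangle+O(\nu d^2).
$$

The real part of the GPE is

$$
-\dot b-(\dot\theta-\beta/2)(\psi+a)=\tfrac12L_+a+O(d^2).
$$

Pairing it with $\psi$ gives $\dot\theta-\beta/2=O(d)$. Next pair it with $\psi_\phi$, using $\langle\psi,\psi_\phi\rangle=0$ and $L_+\psi_\phi=W_\phi\psi-\beta_\phi\psi$. This gives

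$$
\frac{d}{dt}\langle b,\psi_\phi\rangle=-\tfrac12\langle W_\phi\psi,a\rangle+O(d^2+\nu d).
$$

For a sufficiently large constant $A$, the quantity

$$
\tilde{\mathcal D}=\mathcal D-8\nu\langle b,\psi_\phi\rangle+A\nu^2
$$

is comparable to $d^2+\nu^2$. The terms linear in $a$ cancel in its time derivative, leaving $d\tilde{\mathcal D}/dt=O(\nu\tilde{\mathcal D})$. Since $d(0)=0$, Gronwall's inequality and continuity give $d=O(\nu)$ for $t=O(1/\nu)$.

For the center of mass, let $g_\varrho(x)$ be $x$ clipped to $[-\varrho,\varrho]$. Then $\int g_\varrho(|\Psi|^2-\psi^2)=O(\varrho\nu)$. Because $\psi$ is real and decays exponentially,

$$
\frac d{dt}\int(x-g_\varrho)|\Psi|^2=\int_{|x|>\varrho}\mathrm{Im}(\Psi^*\Psi_x)=O(\nu^2+\nu e^{-\eta\varrho/2}).
$$

Choose $\varrho=2|\ln\nu|/\eta$ and integrate over a time $O(1/\nu)$. The centers of mass of $\Psi$ and $\psi$ then differ by $O(\nu|\ln\nu|)$, which completes the proof of Theorem 2.
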